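\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\fB}{\mathfrak{B}}

\begin{document}
\title{Polynomial Finite-Length Scaling for Belief Propagation\\ beyond the Erasure Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study belief propagation decoding of regular low-density parity-check codes in the waterfall region of general binary-input symmetric channels. We prove that the decoder follows density evolution for polynomially many iterations, provided that the linearization of density evolution grows at most polynomially. The usual tree argument covers only logarithmically many. It follows that the waterfall has width at most $n^{-c}$ at blocklength $n$, under one stability condition on density evolution. We verify this condition on the Gaussian channel for all but finitely many regular ensembles.
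\end{abstract}

\section{Introduction}

Density evolution describes the belief propagation (BP) decoder when the number of iterations is fixed and the blocklength $n$ tends to infinity \cite{RU01}. It predicts a threshold $\epsilon^*$. At finite length the threshold becomes a waterfall, and one would like to know how narrow this waterfall is.

Amraoui, Montanari, Richardson and Urbanke \cite{AMRU} settled the question for the binary erasure channel (BEC). There the probability of a large failure tends to a Gaussian function of $\sqrt n(\epsilon^*-\epsilon)$. They conjectured the same law for general binary-input memoryless symmetric (BMS) channels, singled this out as the most important extension of their work, and saw little hope of a proof. To our knowledge, even the statement that the waterfall shrinks like \emph{some} power of $n$ has remained open.

The obstacle is easy to describe. On the BEC each edge is used once, so the graph can be revealed as decoding proceeds. On other channels each edge carries a new real number in every iteration. The messages entering a node are then known to be independent only for $O(\log n)$ iterations. But at distance $n^{-c}$ from the threshold, density evolution typically spends polynomially many iterations in a bottleneck. By then every message depends on the whole graph, and the decoder is neither monotone nor contracting.

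In this paper we follow the decoder through the bottleneck. We consider ordinary BP, with the flooding schedule and without clipping, on the standard regular ensemble. Let $P_{B,\gamma}(n,\epsilon,\ell)$ be the probability that more than $\gamma n$ decisions are wrong after each of the first $\ell$ iterations. We show that near the threshold, for all $\ell\le n^c$,
\begin{equation}\label{eq:main}
\begin{aligned}
P_{B,\gamma}(n,\epsilon,\ell)&\le n^{-c} &&\text{if }\epsilon\le\epsilon^*-C/\ell,\\
P_{B,\gamma}(n,\epsilon,\ell)&\ge 1-n^{-c} &&\text{if }\epsilon\ge\epsilon^*.
\end{aligned}
\end{equation}
Thus a gap $\Delta$ to the threshold is attained with blocklength polynomial in $1/\Delta$ and with $O(1/\Delta)$ iterations. On the Gaussian channel we prove \eqref{eq:main} unconditionally for all but finitely many degree pairs $3\le l<r$. For general families of channels we need a condition on density evolution alone, which we call \emph{calibration stability}. Precise statements are in Section~\ref{sec:main}.

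\subsection{What Remains Open}
We do not prove the full conjecture of \cite{AMRU}. Our exponent $c$ is small, whereas the conjectured width is $n^{-1/2}$, and we do not obtain the Gaussian shape. The converse in \eqref{eq:main} covers polynomially many iterations, not arbitrarily many. We have not verified calibration stability for specific small degrees such as $(3,6)$.

\subsection{Connected Work and Outline}
On the BEC, Dembo and Montanari \cite{DM} proved the shift of the threshold conjectured in \cite{AMRU} for Poisson ensembles. For general channels, Ezri, Montanari, Oh and Urbanke \cite{EMU,EMOU} gave methods for computing the parameters of the conjectured law. Korada and Urbanke \cite{KU} treated unboundedly many iterations of certain decoders at a fixed channel below the threshold. Finite scaling exponents on general channels are known for polar codes \cite{HAU,GX}. For dense Gaussian matrices, Li and Wei \cite{LW} follow approximate message passing for polynomially many steps, using the Gaussian structure.

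We borrow several ideas. Local resampling inside a self-improving estimate comes from the spectral theory of random regular graphs \cite{BHY}. Deriving stability from boundedness at complex parameters is familiar from zero-free regions \cite{Bar}. We also use Maurey's sampling argument \cite{Pis}, the passage to a spread family \cite{ALWZ}, and a perturbation argument in the manner of \cite{KL}.

Section~\ref{sec:review} fixes notation and Section~\ref{sec:main} states the results. Section~\ref{sec:graph} compares the decoder with density evolution. Section~\ref{sec:susc} bounds the susceptibility of density evolution near the threshold. Two technical lemmas are proved in the Appendices.

\section{Review}\label{sec:review}

\subsection{Ensembles and Channel Models}
Fix $3\le l<r$. There are $n$ variable nodes with $l$ sockets each and $nl/r$ check nodes with $r$ sockets each. A uniformly random matching joins each socket $a$ to a partner $\pi a$ of the other type. We assume that the all-zero codeword is sent. The channel log-likelihood ratios $y_v$ are then i.i.d.\ with a symmetric law $\mathsf c$; see \cite{RU08} for this and for the other standard facts in this section. We call $G=(\pi,y)$ a \emph{realization}. Throughout we assume
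\begin{equation}\label{eq:subg}
\E\, e^{y^2/B}\le 2
\end{equation}
for some constant $B$. This covers the binary symmetric channel, the Gaussian channel and its quantized versions.

For a symmetric law $\sa$ write $m=\tanh(x/2)$ and $q(\sa)=\E m^2$. A \emph{family} $\{\mathsf c_\epsilon\}$ is ordered by degradation, satisfies \eqref{eq:subg} with one $B$, and is parametrized by $\epsilon=1-q(\mathsf c_\epsilon)$ in a compact subinterval of $(0,1)$. If $\sa$ is degraded with respect to $\sa'$, then under a uniform input the two values of $m$ form a martingale. Hence, for even functions $\phi$ of $m$,
\begin{equation}\label{eq:mart}
\tfrac12\inf\phi''\cdot\big(q(\sa')-q(\sa)\big)\le(\sa'-\sa)(\phi)\le\tfrac12\sup\phi''\cdot\big(q(\sa')-q(\sa)\big).
\end{equation}

\subsection{Decoding}
Time counts half-iterations. Variable sockets send at odd times and check sockets at even times. Let $x_a^t$ be the message sent through $a$, with $x^0=0$. Then $x^{t+1}_a$ is a function $f$ of the messages $x^t_{\pi b}$ read at the other sockets $b$ of the same node:
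\[
f=y_v+\sum_i\xi_i\quad\text{(variable)},\qquad f=2\operatorname{artanh}\prod_i\tanh(\xi_i/2)\quad\text{(check)}.
\]
A bit is decided by the sign of its \emph{decision statistic}, the sum of $y_v$ and all $l$ inputs.

The check rule is a difference of logarithms of two sums of exponentials. So both rules are holomorphic for $|\Im\xi_i|\le1/r$, with uniformly bounded derivatives of each positive order. On the reals $|\partial_if|\le1$. At a check, moreover, $|f|\le\min_i|\xi_i|$ and $|\partial_if|\le\tanh(|\xi_j|/2)$ for $j\ne i$.

As a function of one input, a node performs a \emph{step} $\xi\mapsto\xi\oplus z$. Here $\oplus$ is addition or the two-input check rule, and the \emph{side value} $z$ combines everything else. A \emph{path} is a sequence of distinct, consecutively adjacent nodes, with an input socket at the first node and an output socket at the last. Its remaining sockets are \emph{side sockets}. A message moves one node per time unit, so a path and a starting time define a composition $F$ of steps.

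For real side values, $F$ is a M\"obius map with nonnegative coefficients in the variable $e^\xi$. It is therefore a translation, or else $F'(\xi)=\pm\frac14\int_\alpha^{\alpha'}\cosh^{-2}(\frac{\xi-u}2)\,du$ for some $\alpha,\alpha'$. Consequently
\begin{gather}
|F''|\le|F'|,\qquad|F^{(j)}|\le C_j|F'|\qquad\text{on }\mathbb R,\label{eq:harnack}\\
|\Im F(\xi)|\le|\Im\xi|,\qquad\min(1,|F(\xi)-F(\xi')|)\le C\Lip F\qquad\text{for }|\Im\xi|,|\Im\xi'|\le1,\label{eq:osc}
\end{gather}
where $\Lip F=\sup_{\mathbb R}|F'|$.

\subsection{Density Evolution}
Let $\mu_t$ be the density evolution law at time $t$, and let $\hat\mu_t$ be the empirical law of the messages $x^t_a$. For the step from $t$ to $t+1$, let $d_t\in\{l-1,r-1\}$ be the number of inputs and $\nu_t$ the density evolution law of the side value. Let $F_{s,t}$ be the composition of the steps from $s$ to $t$ with independent side values of laws $\nu_s,\dots,\nu_{t-1}$. With $D_{s,t}=d_s\cdots d_{t-1}$, define
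\[
\cK_{s,t}\psi=D_{s,t}\,\E\big[\psi(F_{s,t})F_{s,t}'\big],\qquad
\cR_{s,t}\omega=D_{s,t}\,\E\big[\omega(F_{s,t})F_{s,t}'^{\,2}\big].
\]
The first operator propagates the mean of a small perturbation, and the second its variance. Let $C^p$ be the space of functions on $\mathbb R$ with bounded derivatives of orders $0,\dots,p$. The \emph{susceptibility} up to time $T$ is
\[
\Gamma_T=\max_{0\le s\le t\le T}\max\big\{\|\cK_{s,t}\|_{C^p\to C^p},\ \|\cR_{s,t}1\|_\infty\big\}.
\]

In terms of full iterations, put $\sa_i=\mu_{2i+1}$ and $q_i=q(\sa_i)$. The laws $\sa_i$ improve with $i$. The threshold $\epsilon^*$ is the supremum of the parameters for which $q_i\to1$; we assume that it lies inside the parameter interval. The Bhattacharyya parameter satisfies $1-q\le\fB\le\sqrt{1-q}$ and $\fB(\sa_{i+1})\le((r-1)\fB(\sa_i))^2$. So density evolution converges rapidly after iteration
\[
i_*(\epsilon)=\min\{i:1-q_i<r^{-8}\},
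\]
and $i_*(\epsilon)$ is finite exactly when $\epsilon<\epsilon^*$.

Let $\cL_{i,j}\phi=D\,\E\phi(F)$, with $D=D_{2i+1,2j+1}$ and $F=F_{2i+1,2j+1}$, and write $\cL_i=\cL_{i,i+1}$. This is the linearization of density evolution acting on test functions, and $(\cL_{i,j}\phi)'=\cK_{2i+1,2j+1}\phi'$. We measure $\phi$ by $\|\phi'\|_{C^p}$. The subspace
\[
\cN=\{\phi:\ \phi(-x)=-e^x\phi(x)\}
\]
is invariant, as we check in Section~\ref{sec:susc}. Its elements integrate to zero against every symmetric law. They measure how far the messages are from being true log-likelihood ratios.

\begin{definition}[Calibration Stability]
A family is \emph{calibration stable} for $(l,r)$ if for every large $p$ there are a constant $C$ and a neighborhood of $\epsilon^*$ on which $\|\cL_{i,j}|_{\cN}\|\le Cj^C$ for all $i<j\le i_*(\epsilon)$.
\end{definition}

\section{Main Results and Discussion}\label{sec:main}

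The first theorem holds for every channel satisfying \eqref{eq:subg}. We write $W_1$ for the Wasserstein distance.

\begin{theorem}[Density Evolution for Polynomially Many Iterations]\label{th:track}
Fix $l,r,B$. For every large $p$ there is $c>0$ such that the following holds for all large $n$. Suppose that $T\ge3$, that $\int|x|\,d\mu_t\le B$ for $t\le T$, and that $T\,\Gamma_T\le n^c$. Then, with probability at least $1-n^{-c}$,
\[
\max_{t\le T}W_1(\hat\mu_t,\mu_t)\le n^{-c}.
\]
The same bound holds for the empirical law of the decision statistics at times $t<T$.
\end{theorem}

\begin{theorem}[Polynomial Scaling]\label{th:scaling}
Consider a calibration stable family. For every small $\gamma>0$ there are $c,C>0$ and a neighborhood of $\epsilon^*$ on which \eqref{eq:main} holds for all large $n$ and all $\ell\le n^c$.

A family is calibration stable if, for all large $p$, the linearization restricted to $\cN$ has spectral radius less than one at every symmetric fixed point of density evolution on $\mathbb R$ for the channel $\mathsf c_{\epsilon^*}$.
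\end{theorem}

\begin{theorem}[The Gaussian Channel]\label{th:gauss}
There is an absolute constant $r_0$ such that the binary-input Gaussian channel is calibration stable for all $3\le l<r$ with $r\ge r_0$. Hence \eqref{eq:main} holds for all these ensembles.
\end{theorem}

Theorem~\ref{th:track} is proved in Section~\ref{sec:graph}, and the other two in Section~\ref{sec:susc}. No assumption is made on the number or the nondegeneracy of the critical points. Some condition on $\cN$ is to be expected, since message passing on dense graphs can lose calibration through an instability of this kind \cite{CZK}. As in \cite{AMRU}, we count only failures of linear size. For $l\ge5$ the remaining $\gamma n$ errors can be removed by the flipping algorithm \cite{SS}. On the Gaussian channel the width cannot be $o(n^{-1/2})$, because the laws of $y$ at two such parameters are close in total variation.

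We now explain informally why Theorem~\ref{th:track} holds. The inputs of a node are nearly independent if rewiring a few random edges hardly affects the messages elsewhere. To bound this influence we would like to run density evolution for the influence itself. That requires a bound on the influence on the influence, and so on without end.

We close this hierarchy by analyticity. A local change of the graph emits a wave. After $k=\Theta(\log n)$ steps the wave is spread over many edges and is polynomially small on each. We \emph{amplify} such waves by complex factors that are polynomially large, and prove by induction on time that the decoder still hardly moves. By Cauchy's estimates, this one bound controls influences of all orders for the unamplified waves.

The induction has two halves. Small influences give density evolution for the perturbed decoder, so \emph{typical} messages hardly move. A resampling argument then shows that atypical messages do not cluster, so \emph{no} message moves much.

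\section{The Decoder on a Finite Graph}\label{sec:graph}

We first record that the susceptibility tolerates small errors in the side values. The proof is in Appendix~\ref{app:robust}.

\begin{lemma}[Robustness]\label{lem:robust}
For $p$ large in terms of $l,r,B$ there is $C_0$ with the following property. Replace each $\nu_t$ by a law within $W_1$-distance $(T\Gamma_T)^{-C_0}$ of it. Then $\|\cK_{s,t}\|$, $\|\cR_{s,t}1\|_{C^p}$ and $D_{s,t}\E(\Lip F_{s,t})^2$ are at most $(T\Gamma_T)^{C_0}$ for all $s\le t\le T$.
\end{lemma}

\subsection{Perturbations and Good Realizations}
We choose parameters in the following order.
\begin{itemize}
\item $g=\lceil n^{1/(2r)}\rceil$, $\beta=n^{-1/(3r)}$, $Q=\lfloor\beta^{-1/5}\rfloor$ and $\delta=Q^{-1/13}$.
\item $k$ is the largest multiple of $4$ with $r^{300k}\le1/\delta$, and $K=30k$.
\item $A$ is a large constant, fixed in Lemma~\ref{lem:step}, and $\vartheta=\tanh(A/2)^{k/4}=n^{-\Theta(1)}$. The constant $j_0$ satisfies $\vartheta^{j_0/2}\le1/n$.
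\item $M=\lceil n^{c_1}\rceil$ with $c_1$ small, $\rho=M^{-10}$ and $L=\rho/(M^2\vartheta)$.
\end{itemize}
Constants $C$ do not depend on $c_1$. Thus $M^C$ is negligible against $1/\delta$ and $1/\vartheta$. We take $c\le c_1/C_0$, so that $T\le M$ and Lemma~\ref{lem:robust} gives the bound $M$ for side laws within distance $1/M$.

Split the sockets into $g$ \emph{groups} of nearly equal size, each consisting of whole nodes, and identify each with a cyclic group. A realization is \emph{tame} if:
\begin{itemize}
\item every ball of radius $3K$ contains at most one cycle, and at most $C$ sockets of any one group;
\item at most $\sqrt n$ nodes have a cycle in their ball of radius $K$;
\item $\max|y_v|\le\log n$ and $\sum|y_v|\le Cn$.
\end{itemize}
Standard first moment and tail bounds show that this fails with probability at most $n^{-1/4}$.

Sockets are \emph{isolated} from a set $X$ of nodes if their balls of radius $3k$ are trees and they lie at distance more than $3k$ from each other and from $X$. In a tame realization with $|X|\le M^Cn/g$, a uniformly random socket fails to be isolated with probability at most $\beta$.

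Let $\mathbb D=\{|\Re\xi|\le4M^3,\ |\Im\xi|\le4/M\}$. For a socket $a$, a time $s$ and $\xi\in\mathbb D$, the \emph{amplifier} $[a,s,\xi]$ with \emph{center} $a$ acts as follows. For every path of $k$ nodes with input socket $a$, it adds
\[
L\,\big(F(\xi)-F(x^s_{\pi a})\big)
\]
to the message sent through the output socket at time $s+k$. The map $F$ and the value $x^s_{\pi a}$ are those of the perturbed decoder itself. The amplifier is void if $a$ reads nothing at time $s$.

An \emph{atom} is an amplifier, or a sum $\sum_{a\in\mathcal G}\chi(a)[a,s,\xi]$ over a group $\mathcal G$ with a character $\chi$. A \emph{perturbation} $h$ is a finite complex combination of atoms, and $\|h\|$ is the least sum of the moduli of the coefficients. It is \emph{sparse} if it has at most $2M^3$ atoms. We write $x(h)$ for the perturbed messages and $u(h)=x(h)-x(0)$.

\begin{definition}
A tame realization is \emph{good at time $t$} if:
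\begin{itemize}
\item[(G1)] on every path of $k$ nodes whose side inputs are read at times $\le t$, at least $k/4$ checks are \emph{weak}, that is, have an unperturbed side input of modulus at most $A$;
\item[(G2)] $|x_a^s(0)|\le M$ for all $a$ and all $s\le t$;
\item[(G3)] $|u_a^s(h)|\le\rho$ for all $a$, all $s\le t$ and all $\|h\|\le\lambda_t:=4-3t/T$.
\end{itemize}
\end{definition}

Let $G$ be good at time $t$, and follow a value $\xi\in\mathbb D$ along a path of $k$ nodes with perturbed side inputs. Its imaginary part stays $O(1/M)$. Each step has derivative at most $1+C/M$, and at most $\tanh(A/2)+C/M$ at a weak check. The first weak check confines the value to a bounded set. Hence $|F(\xi)-F(\xi')|\le C\vartheta$, and an amplifier adds at most $C\rho/M^2$ along each path.

By tameness, an atom reaches a given socket along at most $C$ paths. So $x^{t+1}(h)$ is defined for $\|h\|\le\lambda_t$, is holomorphic in the coefficients and in the values $\xi$, and satisfies
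\begin{equation}\label{eq:onemore}
|u^{t+1}_a(h)|\le C\rho .
\end{equation}
Now suppose $\|h\|\le\lambda_t-2/T$. By Cauchy's estimates, the $j$-th derivative of a message at $h$, evaluated on $j$ atoms, is at most $(jT)^j$. If $\|h'\|\le M^C/L$, the Taylor polynomial of degree $j_0$ in $h'$ gives $x(h+h')$ with error at most $1/n$. All Taylor polynomials below have this degree.

Finally, a crude recursion bounds the derivative of any message with respect to a parameter of $h$ by $n^{2T}$. So the sparse perturbations have a net $\mathcal H$, independent of $G$, with $\log|\mathcal H|\le M^5$ and error at most $1/n$. Rounding to the net keeps the centers and does not increase the norm.

\subsection{Surgery}
A set $P$ of sockets is \emph{free for $h$} if two conditions hold. First, the non-backtracking walks of at most $k+1$ nodes that enter through $P$ all end at different nodes. Second, $P$ is at distance more than $2k+2$ from the centers of $h$.

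\begin{lemma}[Surgery]\label{lem:surgery}
Let $G$ be good at time $t$, let $\|h\|\le\lambda_t-1/T$, and let $P$ be free for $h$ with $|P|\le M^7$. Let each $a\in P$ read prescribed values $w_a^s\in\mathbb D$ in place of $x^s_{\pi a}$. Up to time $t+1$ the resulting messages equal
\[
x(h+h_P),\qquad h_P=L^{-1}\sum_{a\in P}\sum_s[a,s,w_a^s],
\]
except for those sent along the paths from $P$ by their first $k-1$ nodes.
\end{lemma}

\begin{proof}
Use induction on time. By freeness, the side inputs of the paths from $P$ are not among the excepted messages, and no other amplifier acts on these paths. Hence both systems have the same maps $F$. The $k$-th node of a path sends $F(w^s_a)$ in the first system, and $F(x^s_{\pi a})+[F(w^s_a)-F(x^s_{\pi a})]$ in the second. Every other non-excepted message is computed by the same rule from equal inputs.
\end{proof}

We use the lemma to compare two realizations. Suppose that $G'$ is also good, and arises from $G$ by rematching some edges and by changing things inside a set $V$ of nodes, all far from the centers of $h$. Let $P$ consist of the sockets outside $V$ that change partner or are joined to $V$. Outside $V$, the decoder on $G'$ is the decoder on $G$ with prescribed inputs at $P$. These inputs lie in $\mathbb D/2$, by (G2) and (G3) for $G'$. If $P$ is free, the change of graph is thus a perturbation of norm at most $M^8/L$.

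A \emph{unit} is the pair of sockets of an edge, or the set of partners of the sockets of a node.

\begin{lemma}[Random Units Have Little Influence]\label{lem:units}
Let $G$ be good at time $t$ and $\|h\|\le\lambda_t-2/T$. Fix a socket $e$ and a set $P_0$ of at most $M^7$ sockets. Let $P$ be the union of $P_0$ and $j\ge1$ independent uniformly random units of given kinds. In the Taylor polynomial of $x_e^s(h+h_P)$, take the terms that involve each of these $j$ units. The sum of their moduli, maximized over $s\le t$ and over all prescribed values in $\mathbb D/2$, has expectation at most $M^Cn^{-j/4}$.
\end{lemma}

\begin{proof}
Fix the order $i\le j_0$ of a term, together with its times and values. Let $\mathrm D(a_1,\dots,a_i)$ be the derivative of $x^s_e$ at $h$ in the directions of the amplifiers with centers $a_1,\dots,a_i$. On a product of $i$ groups, the Fourier transform of $\mathrm D$ is a derivative along $i$ atoms. By Parseval's identity, the sum of $|\mathrm D|^2$ over this product is at most $(iT)^{2i}$.

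Now fix, for each argument, the socket of $P_0$ or the position in a unit that it occupies. There are at most $M^C$ such patterns. The tuple $(a_1,\dots,a_i)$ determines the $j$ units, and it lies in one of at most $g^{rj}$ products of groups. Hence $\E|\mathrm D|^2\le M^Cg^{rj}n^{-j}\le M^Cn^{-j/2}$.

Since $\mathrm D$ is holomorphic in the values $\xi$, its supremum over $\mathbb D/2$ is at most $M^C$ times the average of $|\mathrm D|$ over $\mathbb D$. Summing over times and patterns completes the proof.
\end{proof}

\subsection{Typical Sockets}
For $0\le s\le T$, not necessarily an integer, let $\mathcal W_s$ be the set of sequences $w$ whose entries satisfy
\[
|\Re w^i|\le(T+1-s)M^2,\qquad|\Im w^i|\le(T+1-s)M^{-2}.
\]
Suppose the edge at $e$ is free for $h$. The \emph{transducer} $\tau^s_e(w,\bar w)$ is the message sent by $e$ at time $s$ when $e$ reads $w$ and $\pi e$ reads $\bar w$. By Lemma~\ref{lem:surgery} it is holomorphic on $\mathcal W_0^2$ and within $\rho$ of $x^s_e(0)$. If the edge is not free, set $\tau_e\equiv x_e(h)$. Define
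\[
S^s_e=\sup_{w,\bar w\in\mathcal W_s}|\tau^s_e(w,\bar w)-x_e^s(h)|,\qquad
U_e(h)=\max_{s\le t}\sup_{w,\bar w\in\mathcal W_T}|\tau_e^s(w,\bar w)-x^s_e(0)|.
\]
Let $\langle\cdot\rangle$ denote the average over the sockets of the relevant type. A realization that is good at time $t$ is \emph{accurate at time $t$} if:
\begin{itemize}
\item $W_1(\hat\mu_s,\mu_s)\le M^{-2}$ for $s\le t$, and the same holds for the decision statistics at times $s<t$;
\item $\langle U(h)\rangle\le\delta$ for every sparse $h$ with $\|h\|\le\lambda_t-2/T$.
\end{itemize}

We prove accuracy along a Markov chain $G_0,G_1,\dots$ of realizations. A step picks a uniformly random node $v$, alternately a variable and a check. For each socket $b$ of $v$ in turn, it picks a uniformly random socket $e$ of the opposite type and replaces the edges $\{b,\pi b\},\{e,\pi e\}$ by $\{b,e\},\{\pi b,\pi e\}$. It also resamples $y_v$, and marks a uniformly random socket of $v$ as the \emph{root}. Whatever nodes are picked, the law of the ensemble is preserved. Hence the roots are independent of the final realization.

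\begin{lemma}[Accuracy]\label{lem:acc}
The probability that $G_0,\dots,G_{2Q}$ are all good at time $t$ while $G_0$ is not accurate at time $t$ is at most $M^CQ^3\beta$.
\end{lemma}

\begin{proof}
Choose $h\in\mathcal H$ with $\|h\|\le\lambda_t-2/T$ so as to maximize $\langle U(h)\rangle$ in $G_0$. The \emph{data} of a socket are its messages and transducers for the two perturbations $0$ and $h$, and the decision statistic of its node. We measure data in the supremum norm. We work on the event that all the $G_j$ are good.

\emph{Step 1: a sample of nodes.}
Let $e$ be a socket that is independent of the choices in step $j$. With probability $1-C\beta$, the node and the sockets picked in that step are isolated from $e$ and from the centers of $h$. By Lemma~\ref{lem:surgery}, the step then acts on the data of $e$ as a perturbation of $G_{j-1}$ at one node unit and at most $r$ edge units. Apply Lemma~\ref{lem:units} with $P_0=\{e,\pi e\}$. The expected change of the data of $e$ is at most $M^C\beta$.

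By Markov's inequality, outside an event of probability $M^CQ^3\beta$, all steps are isolated and each of the following is at most $1/Q$:
\begin{itemize}
\item the change in the data of each socket picked in step $j$, from $G_0$ to $G_{j-1}$;
\item the change in the data of the root of step $j$, from $G_j$ to $G_{2Q}$;
\item the average change in the data of all sockets, from $G_0$ to $G_{2Q}$.
\end{itemize}

Consider step $j$, and let $e_1,\dots,e_d$ be the new partners of the sockets of $v$ other than the root. Write $x,\tau$ for the data of the root in $G_{2Q}$, and $x_i,\tau_i$ for the data of $e_i$ in $G_0$. We describe the perturbation $h$; the same holds for $0$.

Prescribe $w,\bar w\in\mathcal W_{1/2}$ on the root edge of $G_j$. Outside $v$, the resulting system is again a system with prescribed inputs on $G_{j-1}$. By Lemma~\ref{lem:units} we may discard the influence on $e_i$ of all units but its own. After enlarging the exceptional event, we get
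\begin{equation}\label{eq:star}
\tau^{s+1}(w,\bar w)=f(o^s_1,\dots,o^s_d)+O(1/Q),\qquad o_i=\tau_i(w_i,\bar w_i).
\end{equation}
Here $w_i$ and $\bar w_i$ are the sequences read by $e_i$ and by its former partner.

Let $z_i$ be the sequence of side values formed from $y_v$ and the $x_{i'}(0)$ with $i'\ne i$, and put $(\Phi_zw)^{s+1}=w^s\oplus z^s$. By (G3), $w_i$ is within $C\rho$ of $\Phi_{z_i}w$. Likewise $\bar w_i$ is within $\rho$ of a real sequence $\bar z_i$, bounded by $M$, that does not depend on $w,\bar w$.

The inputs actually read on the root edge are one choice of $w,\bar w$. So \eqref{eq:star} gives
\begin{equation}\label{eq:star1}
x^{s+1}(h)=f\big(x_1^s(h),\dots,x_d^s(h)\big)+O\Big(\sum_iS_i^s+1/Q\Big).
\end{equation}
The same argument with all $l$ new partners applies to the decision statistic.

Next let $w,\bar w\in\mathcal W_{s+1/2}$. Then $\Phi_{z_i}w\in\mathcal W_{s+1/4}$, where $\tau_i^s$ has Lipschitz constant at most $CM^2S^s_i$ by Cauchy's estimate. Linearize $f$, and let $f_i'$ be its partial derivatives at the messages $x_i^s(0)$. Up to a constant independent of $w,\bar w$,
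\begin{equation}\label{eq:star2}
\tau^{s+1}(w,\bar w)=\sum_if'_i\,\tau_i^s(\Phi_{z_i}w,\bar z_i)+O\Big(\rho M^2\sum_iS^s_i+1/Q\Big).
\end{equation}

The roots are i.i.d.\ and independent of $G_{2Q}$. The tuples $(y_v,e_1,\dots,e_d)$ are i.i.d.\ and independent of $G_0$. Consider any fixed family of at most $\exp(M^CQ^{1/2})$ functions of the data, with values and Lipschitz constants at most $M^C$. Hoeffding's inequality and a union bound over the family and over $\mathcal H$ give the following, outside an exponentially unlikely event. Up to $M^CQ^{-1/4}$, averages over the $Q$ roots of one type equal averages over $G_0$, and averages over the tuples equal expectations for \emph{independent} sockets of $G_0$. The truncation of $y_v$ at $\log n$ has a negligible effect by \eqref{eq:subg}.

\emph{Step 2: the influence of an edge on itself.}
Let $t'\le t$ and suppose that $W_1(\hat\mu_s,\mu_s)\le M^{-2}$ for $s<t'$. We show that
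\begin{equation}\label{eq:self}
\bar S:=\max_{s\le t'}\langle S^s\rangle\le M^CQ^{-1/4}.
\end{equation}

Fix $t''\le t'$. For $i<t''$ let $z_{(i)}$ be independent sequences of side values, with laws $\tilde\nu_i$ chosen below, for the node type that sends at time $i+1$. Their one-time marginals will be within $1/M$ of density evolution. For $s\le t''$, let $F_s$ be the composition of the steps from time $s$ to $t''$ with side values $z_{(i)}^i$, and let $H_s=\Phi_{z_{(s)}}\circ\dots\circ\Phi_{z_{(t''-1)}}$. Thus $F_s$ carries a message up a path, and $H_s$ carries an input sequence down the same path. By \eqref{eq:osc}, $H_s$ maps $\mathcal W_{t''}$ into $\mathcal W_s$. Define
\[
\Psi_s(x,\tau)=D_{s,t''}\,\E\Big[|F_s'(x^s(0))|\sup_{w\in\mathcal W_{t''},\,\bar w\in\mathcal W_s}\big|\tau^s(H_sw,\bar w)-\tau^s(H_s0,\bar w)\big|\Big].
\]

This is a seminorm in $\tau$ that vanishes on constants. Each coordinate of $H_sw$ is either constant or a composition of steps applied to one coordinate of $w$, through the same node types as $F_s$. Cauchy's estimate and \eqref{eq:osc} bound the supremum by $CM^2\sup|\tau^s|$ times the sum of the Lipschitz constants of these compositions. Cauchy--Schwarz and Lemma~\ref{lem:robust} therefore give
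\begin{equation}\label{eq:semi}
\Psi_s(x,\tau)\le CM^4\sup_{\mathcal W_{s-1/2}^2}|\tau^s|\qquad(s\ge1).
\end{equation}

Let $\Theta_s(z;\cdot)$ be $\Psi_s/d_s$ with $z_{(s)}$ fixed to $z$. Apply $\Psi_{s+1}$ to \eqref{eq:star2}. By \eqref{eq:star1} and \eqref{eq:harnack}, replacing $x^{s+1}(0)$ by $f(x_1^s(0),\dots,x_d^s(0))$ costs a factor $1+C\rho$. With \eqref{eq:semi} we obtain
\[
\Psi_{s+1}(x,\tau)\le\sum_i\Theta_s(z_i;x_i,\tau_i)+C\rho M^6\sum_iS^s_i+M^C/Q .
\]
Average over the steps. The main term becomes $d_s\int\langle\Theta_s(z;\cdot)\rangle\,\hat\nu(dz)$, where $\hat\nu$ is the law of the side sequence formed from independent sockets of $G_0$.

We now choose the laws, in the order $s=t''-1,\dots,0$. Let $\tilde\nu_s$ be uniform on $\lceil Q^{1/2}\rceil$ samples from $\hat\nu$, rounded to a grid of mesh $n^{-3T}$. Some choice of samples approximates the last integral, and every one-time marginal in $W_1$, to within $M^CQ^{-1/4}$. There are at most $\exp(M^CQ^{1/2})$ possible functions $\Psi_s$ and $\Theta_s$, so Step 1 applies to all of them. Hence
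\[
\langle\Psi_{s+1}\rangle\le\langle\Psi_s\rangle+C\rho M^6\bar S+M^CQ^{-1/4},\qquad\Psi_0=0 .
\]

The function $\Psi_{t''}$ controls the oscillation of $\tau^{t''}$ in $w$. The oscillation in $\bar w$ is bounded by the error term of \eqref{eq:star2}. Thus $\bar S\le C\rho M^7\bar S+M^CQ^{-1/4}$, which gives \eqref{eq:self}.

\emph{Step 3: the unperturbed decoder.}
The pair $(x^s(0),x^s(h))$ ranges over a subset of $\mathbb R^3$ of diameter $CM$. The $1$-Lipschitz functions on this set, modulo constants, have a net of precision $MQ^{-1/6}$ and size $\exp(CQ^{1/2})$. So \eqref{eq:star1} and \eqref{eq:self} give, for $s\le t'$ with $s<t$, and with independent sockets on the right,
\begin{equation}\label{eq:onestep}
\big\langle\phi(x^{s+1}(0),x^{s+1}(h))\big\rangle=\E\,\phi\big(f(x^s_\cdot(0)),f(x^s_\cdot(h))\big)+O(\eta\Lip\phi),\qquad\eta=M^CQ^{-1/6}.
\end{equation}

Take $\phi$ to depend on its first argument only. The difference between one step of density evolution applied to $\hat\mu_s$ and to $\mu_s$ is the average of its linearizations along the segment joining them. These linearizations are covered by Lemma~\ref{lem:robust}. Iterating, we get $|(\hat\mu_{t'}-\mu_{t'})(\phi)|\le CTM\eta\,\|\phi'\|_{C^p}$. Mollifying a Lipschitz $\phi$ gives
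\[
W_1(\hat\mu_{t'},\mu_{t'})\le C(M^2\eta)^{1/(p+1)}\le M^{-3}.
\]
By induction on $t'$, this bound and \eqref{eq:self} hold up to time $t$. The bound for the decision statistics follows from their version of \eqref{eq:onestep}.

\emph{Step 4: the perturbed decoder.}
Let $V=\max_{s\le t}\langle|u^s|^2\rangle$ and $\ell_s(\psi)=\langle\psi(x^s(0))u^s\rangle$. Let $\hat\cK$ and $\hat\cR$ be the operators formed with the empirical laws. Since $f(x+u)-f(x)=\sum_if_i'u_i+O(\sum_i|u_i|^2)$, equation \eqref{eq:onestep} gives
\[
\ell_{s+1}(\psi)=\ell_s(\hat\cK_{s,s+1}\psi)+O\big(\|\psi\|_{C^1}(V+\eta)\big).
\]
Hence $|\ell_s(\psi)|\le CM^2(V+\eta)\|\psi\|_{C^p}$.

Next apply \eqref{eq:onestep} to $\omega(x)|u|^2$, with $\omega=\hat\cR_{s+1,t'}1$. The diagonal terms give $\langle\hat\cR_{s,t'}1\cdot|u^s|^2\rangle$. The cubic terms are $O(M\rho V)$. In a cross term $\omega(f)f'_if'_{i'}u_i\bar u_{i'}$, integrate first over socket $i$. This yields $\ell_s(\psi)\bar u_{i'}$ with $\|\psi\|_{C^p}\le CM$, which is $O(M^3\rho(V+\eta))$.

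Summing over $s$ gives $V\le CM^4\rho(V+\eta)+CM^2\eta$, so $V\le CM^2\eta$. Finally $\langle U(h)\rangle\le T(\bar S+V^{1/2})\le\delta/2$. Every sparse perturbation is close to the net, so $G_0$ is accurate.
\end{proof}

\subsection{All Sockets}
The next lemma says that an event which is not too rare survives a nearly uniform resampling.

\begin{lemma}[Spread Resampling]\label{lem:spread}
Condition on at most $M^7$ edges. Let $a_1,\dots,a_J$, with $J\le M^6$, be distinct sockets of one type that are not on these edges. Let $\cB$ be a set of tame realizations. For $G\in\cB$ let $X(G)$ be a set of at most $M^Cn/g$ nodes, including those of the $a_i$.

Suppose $\Pr(\cB)>2\Lambda^{-J}$, where $2\le\Lambda\le1/\delta$. Then there are $G\in\cB$, a nonempty set $I$ of indices, sockets $b_i$ and random sockets $b_i'$ ($i\in I$) such that:
\begin{itemize}
\item[(i)] any $j$ of the $b'_i$ have joint density at most $(2\Lambda)^j$ with respect to independent uniform sockets;
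\item[(ii)] with probability $1-o(1)$, the $b_i$ and $b_i'$ are isolated in $G$ from $X(G)$, and a rematching of the edges at $a_i,b_i,b_i'$ that joins $a_i$ to $\pi b'_i$ gives a realization $G'\in\cB$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the unexposed matching as $\pi=\pi_0\circ(a_1\,b_1)\cdots(a_J\,b_J)$. Here $\pi_0$ is uniform, and the $b_i$ are independent uniform unexposed sockets of the same type as the $a_i$. Then $\pi$ is uniform and independent of $b$. Given $G\in\cB$, the $b_i$ are isolated from $X(G)$ with probability at least $1/2$. So for some $(\pi_0,y)$, the set $\mathcal S$ of those $b$ that give a realization in $\cB$ and are isolated in it has density greater than $\Lambda^{-J}$.

Fix the values of a maximal set of coordinates such that, with $I$ the set of remaining coordinates, the density of $\mathcal S$ in the fiber exceeds $\Lambda^{-|I|}$. Densities are at most one, so $I\ne\emptyset$. Let $b'$ be a uniform element of $\mathcal S$ in this fiber. Maximality gives (i).

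Let $G$ correspond to any one element $b$ of $\mathcal S$ in the fiber. By (i), the $b'_i$ are isolated in $G$ from $X(G)$ and from $b$, except with probability $O(J^2\Lambda^2\beta)$. The realization corresponding to $b'$ is then the stated rematching.
\end{proof}

\begin{lemma}[Induction Step]\label{lem:step}
For $A$ large enough and $t<T$, the probability that $G$ is accurate at time $t$ but not good at time $t+1$ is at most $n^{-2}$.
\end{lemma}

\begin{proof}
We specify a walk by its first socket and by the choice made at each node, and we condition on its edges.

\emph{Step 1: (G1) and (G2).}
Fix a path of at most $k$ nodes, side sockets $a_1,\dots,a_J$ at different checks, times $s_i\le t+1$, and a level $A'$ with $C\le A'\le M$. Let $\cB$ be the event that $G$ is accurate at time $t$ and $|x^{s_i}_{\pi a_i}(0)|>A'$ for all $i$. We claim that
\begin{equation}\label{eq:side}
\Pr(\cB)\le2(C/A')^J .
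\end{equation}

Let $V$ be the path. If the ball of radius $K$ around its first node contains a cycle, add this cycle and a geodesic joining it to the path. By tameness, the sockets outside $V$ that are joined to $V$ form a free set of size $O(K)$.

If \eqref{eq:side} fails, apply Lemma~\ref{lem:spread} with $X=V$ and $\Lambda=A'/C$. Take $i\in I$ and $e=\pi b'_i$. By Lemma~\ref{lem:surgery}, (G3) and \eqref{eq:onemore}, the messages of $e$ in $G$ and $G'$ differ by at most $C\rho$. Since $G'\in\cB$, we have $|x^{s_i}_e(0)|>A'-1$ in $G$ with probability $1-o(1)$. But accuracy and tameness bound $\langle|x^{s_i}(0)|\rangle$ by a constant. By (i) and Markov's inequality, that probability is at most $1/2$ if $C$ is large. This proves \eqref{eq:side}.

If (G1) fails, then on some path at least $k/4$ checks are not weak. There are at most $CnT(2r)^k$ choices of the path, the time and these checks. Since $k=\Theta(\log n)$, a large constant $A$ makes the union bound smaller than $n^{-3}$.

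If (G2) fails, follow the large message backwards. All inputs of a check with a large output are large. A variable with a large output has an input that is smaller by at most a constant factor. At the first check, at least one of the $r-1\ge3$ inputs leads away from the only nearby cycle. For any constant $J$ we thus find a path with $J$ checks whose side inputs exceed $M^{1/2}$. For large $J$, \eqref{eq:side} bounds the probability of this by $n^{-3}$.

\emph{Step 2: reduction to sparse perturbations.}
Suppose $|u^{t+1}_a(h)|>\rho$ for some $\|h\|\le\lambda_{t+1}$. Write $h$ as the mean of a random multiple $Z$ of an atom, with coefficient of modulus at most $\lambda_{t+1}$. Replace the $M^3$ summands $h/M^3$ of $h$, one at a time, by independent copies of $Z/M^3$. First-order terms have mean zero. By \eqref{eq:onemore} and Cauchy's estimate with margin $3/T$, each replacement changes the expectation of $u_a^{t+1}$ by at most $C\rho(T/M^3)^2$. Hence some $h\in\mathcal H$ with at most $M^3$ atoms and $\|h\|\le\lambda_{t+1}$ has $|u_a^{t+1}(h)|>\rho/2$.

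\emph{Step 3: many atypical leaves.}
A \emph{leaf} is a socket at distance $K+1$ from the node of $a$ whose partner is at distance $K$. Call it \emph{atypical} if $|u^s(h)|>\delta':=\rho\,r^{-K}M^{-2}$ at some time $s\le t$. Let $Y$ be a maximal set of atypical leaves at mutual distances greater than $10k$. Put $J=M^6$. We claim that $|Y|>2J$.

The perturbed and unperturbed recursions give $u^{s+1}=\sum_i\bar f_i'u^s_i$ plus the amplifier terms, where $\bar f'_i$ is an averaged derivative. We have $|\bar f_i'|\le1+C\rho$, and $|\bar f_i'|\le\tanh(A/2)+C\rho$ at a weak check. Unroll this identity along non-backtracking walks from $a$. Stop at time $0$, at a leaf, or on first coming within distance $10k$ of $Y$. In a graph with one cycle, at most $CM$ non-backtracking walks of length at most $2M$ join two given nodes. There are three kinds of contributions.
\begin{itemize}
\item The amplifier terms contribute at most $CM\cdot L\vartheta=C\rho/M$.
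\item Walks that reach a leaf without coming near $Y$ end at a typical leaf. They contribute at most $CMr^K\delta'=C\rho/M$.
\item A walk stopped near $e\in Y$ extends by a geodesic to a non-backtracking walk to $e$, and different walks have different extensions. So there are at most $CM|Y|$ such walks. Each travels a distance at least $20k$, and hence contains a path of $k$ nodes. By (G1) and (G3), each contributes at most $C\vartheta\rho$.
\end{itemize}
If $|Y|\le2J$, the total is less than $\rho/2$. This proves the claim.

At most one element of $Y$ has a cycle in its ball of radius $3k$, and at most $CM^3$ are within distance $3k$ of a center of $h$. So there are $J$ atypical leaves that are isolated from the centers.

\emph{Step 4: atypical leaves do not cluster.}
Fix $a$, $h\in\mathcal H$, and $J$ walks from $a$ to leaves. Expose these walks except for their last edges, and let $a_1,\dots,a_J$ be the sockets at which those edges start. Let $\cB$ be the event that $G$ is accurate at time $t$ and that the $\pi a_i$ are atypical and isolated from the centers of $h$. There are at most $Cn|\mathcal H|r^{(K+1)J}$ choices. So it suffices to prove $\Pr(\cB)\le2\Lambda^{-J}$ with $\Lambda=3r^{K+1}$.

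Suppose not. Apply Lemma~\ref{lem:spread}, with $X$ consisting of the centers and the nodes of the edges at the $a_i$. Fix $i\in I$ and let $e=\pi b'_i$. This socket is atypical in $G'$. We show that with probability $1-o(1)$ its messages in $G'$, for both perturbations $h$ and $0$, are within $\delta'/3$ of $x_e(0)$ in $G$. This is a contradiction. We treat $h$; the case $0$ is identical.

By Lemma~\ref{lem:surgery}, the message of $e$ in $G'$ is $x_e(h+h_P)$ in $G$. The set $P$ consists of three parts: the fixed set $P_1$ of the sockets of the edges at the $a_{i'}$ and $b_{i'}$, the edge at $e$, and the edges at the other $b'_{i'}$. All prescribed values lie in $\mathcal W_T$.

Consider the Taylor terms that involve exactly $j\ge1$ of the edges in the last part. By Lemma~\ref{lem:units} and (i), their expected total is at most $M^C(2\Lambda)^{j+1}n^{-j/4}$. Discard them. Up to $O(1/n)$, what remains is the transducer of $e$ for the perturbation $h+h_{P_1}$.

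Expand this transducer, minus $x_e(0)$, in $h_{P_1}$. Express each coefficient by Cauchy's formula on circles of total radius $1/T$, and bound its supremum over the values $\xi$ by an average over $\mathbb D$. The result is at most
\[
M^C\int U_e(h')\,\mathsf P(dh')+1/n .
\]
Here $\mathsf P$ is a probability measure that does not depend on $e$. It is carried by sparse perturbations $h'$ with $\|h'\|\le\lambda_{t+1}+1/T=\lambda_t-2/T$. By accuracy and (i), the expectation is at most $M^C\Lambda\delta$.

Since $r^{10K}\le1/\delta$, both expectations are $o(\delta')$. Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:track}}
Run the chain for $2Q(T+1)$ steps from a random realization. Exclude the following events: some $G_j$ is not tame; the event of Lemma~\ref{lem:step} occurs for some $G_j$ and $t$; the event of Lemma~\ref{lem:acc} occurs for some window of $2Q$ steps and some $t$. Their total probability is at most
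\[
CQT^2\big(n^{-1/4}+n^{-2}+M^CQ^3\beta\big)\le M^C/Q .
\]

Tame realizations are good at time $0$. Suppose $G_j$ is good at time $t$ for all $j\le2Q(T+1-t)$. Then for $j\le2Q(T-t)$ it is accurate at time $t$ and, if $t<T$, good at time $t+1$. By induction, $G_0$ is accurate at time $T$. \qed

\section{Computation of the Susceptibility}\label{sec:susc}

We now work with full iterations and with the coordinate $m=\tanh(x/2)$. We need the following bound, proved in Appendix~\ref{app:tails}.

\begin{lemma}[Tails]\label{lem:tails}
For any $\lambda$ and $j$, the moments $\int e^{\lambda|x|}\,d\sa_i$ are bounded uniformly in $\epsilon$ and in $i\le i_*(\epsilon)+j$.
\end{lemma}

\subsection{The General Approach}
In iteration $i$, let $\theta$ and $b$ be the $m$-coordinates of the side values at the check and at the variable node, each multiplied by an independent random sign. By symmetry, the true law has density $(1+\theta)(1+b)$ with respect to this one. Put $d=(l-1)(r-1)$, $Z=1+b\theta m$ and $F(m)=(b+\theta m)/Z$. Then
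\[
\cL_i\phi(m)=d\,\E\big[(1+\theta)(1+b)\,\phi(F)\big].
\]

Let $\sS\phi(m)=\frac{1+m}2\phi(m)+\frac{1-m}2\phi(-m)$. This is a bounded projection onto the even functions. Its kernel is $\cN=\{(1-m)\chi:\chi\text{ odd}\}$. Using the two sign symmetries, one finds
\begin{equation}\label{eq:ops}
\cL_i\big((1-m)\chi\big)=(1-m)\cA_i\chi,\qquad\sS\cL_i=\bar\cL_i\sS,\qquad(\bar\cL_i\phi)''=\bar\cR_i\phi'',
\end{equation}
where primes are derivatives in $m$ and
\begin{gather*}
\cA_i\chi=d\,\E\big[\theta(1-b^2)Z^{-1}\chi(F)\big],\qquad\bar\cL_i\phi=d\,\E\big[Z\phi(F)\big],\\
\bar\cR_i\omega=d\,\E\big[\theta^2(1-b^2)^2Z^{-3}\omega(F)\big].
\end{gather*}
Write $\bar\cR_{i,j}=\bar\cR_i\cdots\bar\cR_{j-1}$, $\varrho(i,j)=\bar\cR_{i,j}1(0)$ and $v_i=q_{i+1}-q_i$. Note that $\sum_iv_i\le1$. The symbol $\asymp$ denotes equality up to factors independent of $\epsilon,i,j$.

\begin{lemma}[Growth near the Threshold]\label{lem:growth}
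For $i<j\le i_*(\epsilon)+3$:
\begin{itemize}
\item[(a)] $\varrho(i,j)\asymp v_j/v_i$;
\item[(b)] $\varrho(i,j)\le Cj^2$;
\item[(c)] if $\epsilon<\epsilon^*$, then $i_*(\epsilon)\le C/(\epsilon^*-\epsilon)$;
\item[(d)] if the family is calibration stable, then $\Gamma_{2j+1}\le Cj^C$ near $\epsilon^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Composing the M\"obius maps gives
\[
\bar\cR_{i,j}\omega(m)=\E\big[\theta^2W(1+\kappa\theta m)^{-3}\omega(H(\theta m))\big].
\]
Here $\theta$ belongs to iteration $i$. The weight $W\ge0$ and the map $H(m)=(\kappa'+\kappa''m)/(1+\kappa m)$ are independent of $\theta$, and $|\kappa|,|\kappa'|,|\kappa''|\le1$. By Lemma~\ref{lem:tails}, all moments of $(1-|\theta|)^{-1}$ are bounded. Also $\E\theta^2\ge(1-\epsilon)^{r-2}$. Hence, on $[-1,1]$,
\begin{equation}\label{eq:flat}
\bar\cR_{i,j}1\asymp\varrho(i,j),\qquad\|\bar\cR_{i,j}\omega\|_{C^p}\le C_p\,\varrho(i,j)\|\omega\|_{C^p}.
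\end{equation}
By positivity, $\varrho(i,j)\asymp\varrho(i,i')\varrho(i',j)$ for $i\le i'\le j$. Moreover $\varrho(i,i+1)\asymp1$ and $v_0\asymp1$.

Suppose the law of the side messages in one iteration is replaced by a law that is comparable to it by degradation, changing $q$ by $v$. Change these messages one at a time. Each enters through a check where it is multiplied by at least one other message, because $r\ge4$. So the expected integrand of $\bar\cR_i\omega$ has second derivative at most $C\|\omega\|_{C^2}$ in that message. By \eqref{eq:mart} and \eqref{eq:flat}, $\varrho$ changes by a factor $1+O(v)$. Changes of bounded total size thus alter $\varrho$ by a bounded factor.

(a) On even functions, $\sa_{i+2}-\sa_{i+1}$ is obtained from $\sa_{i+1}-\sa_i$ by the average of the operators $\bar\cL$ along the segment from $\sa_i$ to $\sa_{i+1}$. Iterate this, starting from the function $m^2$. We get $v_j=(\sa_{i+1}-\sa_i)(\phi)$, where $\phi''\asymp\varrho(i,j)$ by the previous paragraph. Now use \eqref{eq:mart}.

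(b) We may assume that $j$ is large. If $v_i\ge j^{-2}$, use (a). Otherwise let $[i_1,i_2]\ni i$ be the maximal interval in $[0,j]$ on which $v<j^{-2}$. Then $i_1\ge1$ and $v_{i_1}\asymp j^{-2}$.

On this interval $q$ changes by at most $1/j$. So we may replace all its laws by $\sa_{i_1}$, at the cost of a bounded factor. For a constant law, $\varrho$ is multiplicative up to constants, so it is $\asymp\lambda^{\text{length}}$ for some $\lambda$. By (a), $\lambda^{i_2-i_1}\le Cv_{i_2}/v_{i_1}\le C$. Hence $\varrho(i,i_2)\le C$. If $i_2<j$, then $\varrho(i_2+1,j)\le Cv_j/v_{i_2+1}\le Cj^2$.

(c) Put $j=i_*(\epsilon)-1$. The Bhattacharyya recursion gives $v_j+v_{j+1}+v_{j+2}\ge r^{-8}/2$, so $v_j\asymp1$.

Decrease $\epsilon$ slightly, and telescope over the iteration $i$ in which the change of channel enters. Each term is the change of the channel law applied to an even function whose second derivative is at least $c\varrho(i,j)$. By \eqref{eq:mart}, (a) and Cauchy--Schwarz, $q_j$ increases at a rate of at least
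\[
c\sum_{i<j}\varrho(i,j)\ge c\sum_{i<j}\frac1{v_i}\ge cj^2 .
\]
So the interval of parameters with $i_*=j+1$ has length at most $C/j^2$. Sum this over $j\ge i_*(\epsilon)-1$.

(d) A half-step has bounded norm, so it suffices to consider full iterations.

We begin with $\cR$. The computation behind \eqref{eq:ops} shows that $\cR$ preserves $\cN$, and that on even functions $\sS\cR$ equals $\bar\cR$ conjugated by the factor $(1-m^2)^2$. The function $\bar\cR_{j-1}(1-m^2)^{-2}$ is bounded by Lemma~\ref{lem:tails}. Hence $\cR_{2i+1,2j+1}1(0)\le C\varrho(i,j)$. For a general argument, the first check step produces a value of modulus at most $|z|$, where $z$ is its side value. By \eqref{eq:harnack}, this costs a factor at most $\E e^{2|z|}/\E\theta^2$.

For $\cK$, let $\|\phi'\|_{C^p}\le1$ and $\phi_i=\cL_{i,j}\phi$, working modulo constants. By Lemma~\ref{lem:tails}, one iteration maps $\phi$ boundedly into $C^{p+1}[-1,1]$, whose norm dominates ours. So \eqref{eq:ops} and \eqref{eq:flat} bound $\sS\phi_i$ by $C\varrho(i,j)$. The component $\psi_i=(1-\sS)\phi_i\in\cN$ satisfies
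\[
\psi_i=\cL_i\psi_{i+1}+(1-\sS)\cL_i\sS\phi_{i+1}.
\]
Calibration stability and (b) bound it by $Cj^C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scaling}]
Let $\epsilon\le\epsilon^*-C/\ell$. By Lemma~\ref{lem:growth}(c) we may assume $i_*\le\ell/2$. After a further number of iterations that depends only on $\gamma$, density evolution gives the decision statistic probability at most $\gamma/2$ of being less than $1$. These iterations multiply $\Gamma$ by a constant. Lemmas~\ref{lem:tails} and~\ref{lem:growth}(d) supply the hypotheses of Theorem~\ref{th:track}, which gives the first line of \eqref{eq:main}.

Let $\epsilon\ge\epsilon^*$, so that $i_*=\infty$. The laws of the decision statistic are tight and no worse than the channel. They therefore give mass at least $c'$ to a fixed interval $[c',1/c']$. By symmetry they give mass at least $c'e^{-1/c'}$ to $[-1/c',-c']$. Theorem~\ref{th:track} now gives the second line of \eqref{eq:main} for small $\gamma$.

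It remains to prove the criterion. Suppose $\epsilon\to\epsilon^*$ and $v_i\to0$ along a sequence with $i\le i_*$. By Lemma~\ref{lem:tails}, along a subsequence $\sa_i,\sa_{i+1},\dots$ all converge in $W_1$ to one fixed point. High powers of its linearization have arbitrarily small norm on $\cN$. By \eqref{eq:pert} below, $\|\cL_{i,i+j}|_\cN\|\le1/2$ eventually, for some fixed $j$.

By compactness there are therefore $\eta>0$ and $j_1$ with the following property. Whenever $|\epsilon-\epsilon^*|<\eta$ and $v_i<\eta$, a block of at most $j_1$ iterations starting at $i$ has norm at most $1/2$ on $\cN$. At most $1/\eta$ indices have $v_i\ge\eta$. So all the products are bounded.
\end{proof}

\subsection{Application to the Gaussian Channel}
We prove Theorem~\ref{th:gauss}. Here $y$ is Gaussian with mean $2s$ and variance $4s$. Constants are absolute unless stated otherwise, and $r$ is large.

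\emph{The threshold.}
Adding independent messages at least multiplies the values of $1-q$. Hence $1-q_{i+1}\ge\epsilon(1-q_i^{r-1})^{l-1}$. If $\epsilon\ge4\log r/r$, this keeps $1-q_i\ge\epsilon/2$ for all $i$. So we may assume $\epsilon\le5\log r/r$. Since $\epsilon\ge ce^{-s/2}/\sqrt s$, we get $s\ge\log r$ and $re^{-s/2}\le Cs^{3/2}$.

Let $\hat\fB_i$ be the Bhattacharyya parameter of the check messages formed from $\sa_i$. Then $\hat\fB_{i+1}\le Cs^{3/2}\hat\fB_i^2$. Once $\hat\fB_i<s^{-2}$, only $O_{l,r}(1)$ iterations remain before $i_*$. So we consider only the iterations with $\hat\fB_i\ge s^{-2}$.

\emph{Densities.}
The sum of $y$ and $j$ independent check messages has density $e^{x/2}\varpi(x)$, with $\varpi=e^{-s/2}\varphi_{4s}*\kappa^{*j}$. Here $\varphi_{4s}$ is the centered Gaussian density of variance $4s$. The measure $\kappa$ is even, has mass $\hat\fB_i$, and satisfies $\kappa(|x|>a)\le2e^{-a/2}$. We claim that
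\begin{equation}\label{eq:dens}
\varpi(x)\ge\varpi(0)e^{-x^2/8s},\qquad\|\varpi\|_\infty\le C\varpi(0),\qquad\|\varpi''\|_\infty\le C\varpi(0)/s .
\end{equation}

The first bound holds for any even mixture of these Gaussians. For even $j$, the second holds because $\varpi$ is positive definite. For odd $j$, write $\varpi=\varpi_0*\kappa$. Then $\|\varpi\|_\infty\le\hat\fB_i\varpi_0(0)$. Also $\varpi(0)\ge c\hat\fB_i\varpi_0(0)$, since half the mass of $\kappa$ lies in $[-\sqrt s,\sqrt s]$. The third bound follows from the second and from $|\varphi_{4s}''|\le(C/s)\,\varphi_{4s}*\varphi_{4s}$.

\emph{A contraction.}
For odd $\chi$, put $\tilde\chi(x)=\chi(\tanh\frac x2)/\cosh\frac x2$ and $|\chi|_*=\int|x\tilde\chi(x)|\,dx$. Let $\varpi$ belong to the side value at the variable node. Let $z$ be the side value at the check, so that $\theta=\tanh(z/2)$. A change of variables gives
\[
\cA_i\chi(\tanh\tfrac x2)=d\,\E\big[\theta\cosh(x'/2)\,(\varpi*\tilde\chi)(x')\big],\qquad x'=x\oplus z .
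\]

Since $\varpi$ is even and $\tilde\chi$ is odd, $|\varpi*\tilde\chi(x')|\le|x'|\,\|\varpi''\|_\infty|\chi|_*$. Integrate over $x$, using $|x'|\le\min(|x|,|z|)$ and $|z|\le C|\theta|(1+|z|)$. This gives
\[
|\cA_i\chi|_*\le Cd\,\|\varpi''\|_\infty\,\E\big[\theta^2(1+|z|^3)\big]\,|\chi|_* .
\]
On the other hand, $\varrho(i,i+1)=d\,\E\theta^2\int\varpi(x)\cosh^{-3}(x/2)\,dx\ge cd\,\varpi(0)\,\E\theta^2$. Let $\tilde\E$ denote expectation under the law tilted by $\theta^2$. By \eqref{eq:dens},
\begin{equation}\label{eq:ratio}
|\cA_i\chi|_*\le\frac Cs\,\tilde\E(1+|z|^3)\;\varrho(i,i+1)\,|\chi|_* .
\end{equation}

\emph{The side value is small.}
Now let $\varpi$ belong to $\sa_i$. We have $s^{-4}\le\hat\fB_i^2\le r(1-q_i)\le Cr\varpi(0)$. With $a_0=40\log s$, the first bound in \eqref{eq:dens} gives
\[
\int_{|x|\le a_0}m^2\,d\sa_i\ge cs^{20}\varpi(0)\ge s^{15}/r .
\]
So each input of a check has modulus at most $a_0$ with probability at least $s^{15}/r$, with or without the tilt. The inputs remain independent under the tilt.

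Let $E_i=\int|x|\,d\sa_i$. It follows that $E_{i+1}\le Cs+la_0+le^{-s^{14}}E_i$. Since $l\le e^s$, induction gives $E_i\le e^{2s}$. For $a\ge a_0$, the tilted probability of $|z|>a$ is at most $e^{-s^{14}}(2E_i/a)^4$. Hence $\tilde\E|z|^3\le a_0^3+1$.

\emph{Conclusion.}
For $r\ge r_0$, the factor in front of $\varrho(i,i+1)$ in \eqref{eq:ratio} is at most $C\log^3s/s\le1$. By Jensen's inequality, $\bar\cR_i1\ge\varrho(i,i+1)$ pointwise. So the product of these numbers over $i,\dots,j-1$ is at most $\varrho(i,j)$, which is $O_{l,r}(j^2)$ by Lemma~\ref{lem:growth}(b).

It remains to change norms, with constants depending on $l,r,p$. If $\phi=(1-m)\chi$, then $\chi$ is the odd part of $\phi$, so $|\chi|_*\le C\|\phi'\|_\infty$. Conversely, every derivative of $\varpi*\tilde\chi$ is bounded by a multiple of $|\chi|_*$. By Lemma~\ref{lem:tails}, $\cA_i$ therefore maps the norm $|\cdot|_*$ boundedly into $C^{p+1}[-1,1]$. Hence $\|\cL_{i,j}|_\cN\|\le Cj^2$. \qed

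\appendix

\section{Proof of Lemma~\ref{lem:robust}}\label{app:robust}

Let $\eta$ bound the distance between the old and the new laws, and mark the new objects with a tilde. All side values have bounded first moments.

By \eqref{eq:harnack}, $\|\cR_{s,t}1\|_{C^p}\le C\|\cR_{s,t}1\|_\infty$, and the same holds for $\tilde\cR$. For a single step, $\|(\tilde\cR-\cR)\omega\|_\infty\le C\eta\|\omega\|_{C^1}$. Let $\tilde\Gamma=\max_{s,t}\|\tilde\cR_{s,t}1\|_\infty$. Telescoping and positivity give $\tilde\Gamma\le\Gamma_T+CT\eta\,\Gamma_T\tilde\Gamma$, so $\tilde\Gamma\le2\Gamma_T$.

Next, let $z$ be the side value at the first check of a composition $F$, and let $H$ be the composition of the steps after that check. By \eqref{eq:harnack},
\[
(\Lip F)^2\le\sup_{|\xi|\le|z|}H'(\xi)^2\le C\int_{|\xi|\le|z|+1}H'(\xi)^2\,d\xi .
\]
Since $H$ is independent of $z$, we get $D_{s,t}\E(\Lip\tilde F_{s,t})^2\le C\tilde\Gamma$.

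Finally consider $\cK$. The constant $\Lip F$ is at most the product of $|\tanh(z/2)|$ over the check steps. For large $p$, the first moment bound gives $\E|\tanh(z/2)|^{p+1}\le1/(4lr)$. So $D_{s,s+j}\E(\Lip F_{s,s+j})^{p+1}\le C2^{-j}$. The $p$-th derivative of $\psi(F)F'$ is $\psi^{(p)}(F)F'^{\,p+1}$ plus terms with lower derivatives of $\psi$. With \eqref{eq:harnack} this yields, for both sets of laws,
\[
\|\cK_{s,s+j}\psi\|_{C^p}\le C2^{-j}\|\psi\|_{C^p}+Cr^j\|\psi\|_{C^{p-1}}.
\]

Let $\|\psi\|_{C^p}\le1$, and mollify at scale $\sqrt\eta$. The remainder has $C^p$ norm at most $2$ and $C^{p-1}$ norm at most $C\sqrt\eta$. The smooth part has $C^{p+1}$ norm at most $C/\sqrt\eta$. For a single step, $\|(\tilde\cK-\cK)\psi\|_{C^p}\le C\eta\|\psi\|_{C^{p+1}}$. Hence
\begin{equation}\label{eq:pert}
\|\tilde\cK_{s,s+j}-\cK_{s,s+j}\|\le C2^{-j}+C^j\sqrt\eta .
\end{equation}

With $j=\lceil C\log(T\Gamma_T)\rceil$ and $C_0$ large, the right side is at most $1/(2T\Gamma_T)$. Telescoping over blocks of $j$ steps bounds any product of full blocks by $2\Gamma_T$. An incomplete block costs a factor $C^j$, which is polynomial in $T\Gamma_T$. \qed

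\section{Proof of Lemma~\ref{lem:tails}}\label{app:tails}

A bounded number of further iterations preserves the conclusion, so consider $i<i_*(\epsilon)$. We first prove that these laws are tight.

Suppose not. Then along some sequence with $i\to\infty$, the parameter $\epsilon$ converges, and for each $j$ the laws $\sa_{i-j}$ converge on the extended line to a law $\mathsf b_j$. The law $\mathsf b_0$ has an atom at $+\infty$. The atoms $z_j$ of the $\mathsf b_j$ at $+\infty$ satisfy
\[
z_{j+1}\le z_j=\mathsf g(z_{j+1}),\qquad\mathsf g(z)=1-(1-z^{r-1})^{l-1}.
\]
Since $\mathsf g(z)<z$ for small $z>0$, they decrease to a fixed point $z>0$ of $\mathsf g$. Also $z<1$, because $1-q\ge r^{-8}$. The monotone limit of the $\mathsf b_j$ is thus a fixed point of density evolution with an atom $z\in(0,1)$ at $+\infty$.

Put $w=z^{r-1}<z$. The fixed point equation gives $\mathsf g'(z)=\mathsf h(w)/\mathsf h(z)$, where
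\[
\mathsf h(x)=\frac{-\ln x}{1-x}\Big/\frac{-\ln(1-x)}{x}
\]
is strictly decreasing. So $\mathsf g'(z)>1$.

On the computation tree of this fixed point, condition on the root message being finite. Call a check \emph{transparent} if exactly one of its inputs is finite. The variables joined to the root through transparent checks form a branching process with mean
\[
\frac{(l-1)(r-1)z^{r-2}(1-z)}{1-z^{r-1}}=\mathsf g'(z)>1 .
\]
So for every $j$, with probability bounded away from zero, the root message is the sum of at least $j$ channel values and of further independent symmetric terms. On this event its Bhattacharyya parameter is at most $\fB(\mathsf c_\epsilon)^j$. Letting $j\to\infty$ contradicts the finiteness of the root message. This proves tightness.

Let $P(a)$ be the supremum of $\sa_i(|x|>a)$ over the laws considered. By \eqref{eq:subg} and the bound $|f|\le\min_i|\xi_i|$ at a check,
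\[
P\big((l-\tfrac12)a\big)\le2e^{-a^2/4B}+l\,P(a)^{r-1}.
\]
We have $P(a)\to0$ and $r-1>l-\frac12$. Iterating the inequality gives $P(a)\le Ce^{-a^{1+c}}$ for some $c>0$. \qed

\end{document}
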